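\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\beginproof}{\noindent{\bf Proof}}
\newcommand{\finishedproof}{\hfill {\bf Q. E. D.}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Ill-posedness of two-phase flow in porous media with van Genuchten--Mualem constitutive laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the standard model for immiscible, incompressible two-phase flow with capillary pressure is ill-posed for the van Genuchten--Mualem laws whenever the shape parameter satisfies $1<n<8/5$. This range contains the usual values for loams, silts and clays. The example is a vertical column with two layers, constant Dirichlet data and no wells. A continuum of weak solutions starts from one steady state, and all of them have finite energy and a bounded total velocity. No selection criterion restores continuous dependence on the data. The backward Euler problem has more than one solution for every time step, and no numerical method which depends continuously on the data converges uniformly with respect to them. The value $8/5$ is sharp for this column: for $n\ge 8/5$ the steady state is the only solution, and it is Lipschitz stable.
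\end{abstract}

\section{Introduction}

Predictions of gas migration from a waste repository, or of air and water movement in a soil, rely on the two-phase Darcy model. The model is commonly closed by the constitutive laws of van Genuchten and Mualem \cite{vG,Mualem,Parker}. A simulation presupposes that the equations determine the flow, and that small errors in the data have a small effect. Here we show that both properties can fail.

The existence of weak solutions is classical, see \cite{KL,AD,CJ,Arbogast,Chen}. The theory allows continuous, degenerate mobilities and a bounded, measurable permeability. Numerical schemes are known to converge along subsequences, see e.g.\ \cite{EHM} for finite volumes and \cite{GRC} for finite elements. Uniqueness has been obtained under further hypotheses. In \cite{Chen} the total velocity is assumed bounded, and the coefficient functions $g$ satisfy a growth condition of the type
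\begin{equation}\label{growth}
|g(s_1)-g(s_2)|^2\le C\,(s_1-s_2)(\Theta_1-\Theta_2),
\end{equation}
where $s$ is the saturation and $\Theta$ its Kirchhoff transform. We refer to \cite{CKLSZ} for a recent result on a thermodynamically consistent variant of the model. If the total velocity is prescribed, the problem is scalar and uniqueness follows from $L^1$-contraction, see \cite{Otto,Carrillo} and, for layered media, \cite{CGP}.

Quantitative numerical analysis rests on similar hypotheses, see \cite{CE}. Radu, Kumar, Nordbotten and Pop \cite{RKNP} analyze a backward Euler, mixed finite element scheme for Lipschitz continuous coefficients and bounded velocities. They obtain unique solvability for small time steps, a priori error estimates, and a linearization (the $L$-scheme) which is a contraction. The analysis is extended to H\"older continuous saturations in \cite{RKNP2}. Linearization schemes for doubly degenerate scalar equations are studied in \cite{JMP}, under condition \eqref{growth}.

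The van Genuchten--Mualem laws are not covered by these results for the coupled system. Their water mobility has an infinite slope at full water saturation, and the total mobility is neither Lipschitz continuous nor does it satisfy \eqref{growth}. For $n<2$ this slope is known to cause numerical difficulties and a strong sensitivity of the predicted conductivity, which has led to modified laws \cite{VGC,IVB}. It is natural to ask whether the theory can be extended to the original laws. For $n<8/5$ the answer is negative. To our knowledge, this is the first example of non-uniqueness for the capillary two-phase model among solutions with finite energy and bounded total velocity.

The mechanism can be described informally as follows. Water flows downwards through a column whose upper layer is the more permeable one. In the lower layer the drag of the water holds a body of gas in place, and the gas just touches the interface. In the upper layer buoyancy would exceed the drag. If the flux decreases by $\eta$, some gas crosses the interface and rises. It obstructs the water, so the flux decreases further. For $n<8/5$ the second decrease is a sublinear power of $\eta$, and the process can start from $\eta=0$.

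Non-uniqueness caused by a sublinear feedback goes back to Peano, and to \cite{FW} for parabolic equations with a non-Lipschitz reaction term. The present system has no reaction term: the feedback is transmitted by the pressure equation. Our proofs use two classical tools, the convexity argument of \cite{AL,Otto} for comparing weak solutions, and travelling waves as barriers (see e.g.\ \cite{GK}). The main step is to join two waves of different speeds at the interface, and to show that together they double a flux deficit $E$ within a time $E^\kappa$, $\kappa>0$.

The results of this paper are the following.
\begin{itemize}
\item For $1<n<8/5$ a continuum of weak solutions has the same data, and every choice of a solution is discontinuous as a function of the boundary pressure.
\item For general constitutive laws of power type we give a necessary and sufficient condition for this to happen in the column. For the van Genuchten--Mualem laws it reads $n<8/5$.
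\item In the ill-posed range the backward Euler problem is not uniquely solvable, however small the time step. Moreover, no scheme which is continuous in the data satisfies a uniform error estimate.
\end{itemize}

Section \ref{sec:model} contains the model, the data and the time discretization. The continuous problem is analyzed in Section \ref{sec:analysis}, and the main result is Theorem \ref{th:main}. Section \ref{sec:num} treats discretization and linearization schemes. In Section \ref{sec:examples} we apply the results to the standard constitutive laws, and Section \ref{sec:conclusions} gives the conclusions.

\section{Mathematical model and discretization}\label{sec:model}

In this section we fix the notations, the model and the data, and we state the continuous and the time discrete problems (Problems $P_\delta$ and $P_\delta^j$).

The column is $\Omega=(-1,\ell)$, and the coordinate $x$ points downwards. The permeability $k$ equals $k_1$ in the upper layer $\Omega_1=(-1,0)$ and $k_2$ in the lower layer $\Omega_2=(0,\ell)$, with $k_1>k_2>0$. The final time $T>0$ is arbitrary. We write $\la\cdot,\cdot\ra$ both for the scalar product of $L^2(\Omega)$ and for the pairing of $H^{-1}(\Omega)$ with $H_0^1(\Omega)$, and $y_+=\max\{y,0\}$. The letters $c,C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$.

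The phases are called water ($w$) and gas ($g$), and $s\in[0,1]$ is the effective saturation of the {\it gas}. With the porosity scaled to one, the model is
\begin{equation}\label{phase}
\begin{gathered}
\partial_t s+\partial_x q_g=0,\qquad -\partial_t s+\partial_x q_w=0,\qquad p_g-p_w=p^{cap}(s),\\
q_i=-k\lambda_i(s)(\partial_x p_i-\rho_i\,\mathrm{g}),\qquad i=w,g .
\end{gathered}
\end{equation}
Here $q_i,p_i,\rho_i,\lambda_i$ are the flux, pressure, constant density and mobility of phase $i$, and $\mathrm g$ is the gravitational acceleration. The functions $\lambda_w,\lambda_g,p^{cap}$ are the same in both layers. We put $G=(\rho_w-\rho_g)\mathrm g>0$, $\lambda=\lambda_w+\lambda_g$ and $f=\lambda_g/\lambda$. Following \cite{CJ,Arbogast,RKNP}, we use a global pressure and a Kirchhoff transform,
\[
p=p_w-\rho_g\mathrm g x+\int_0^s f\,(p^{cap})'\,dy,\qquad \Theta=\theta(s)=\int_0^s f\lambda_w\,(p^{cap})'\,dy .
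\]
In terms of the total flux $u=q_w+q_g$, the system \eqref{phase} becomes
\begin{align}
\partial_t s&=\partial_x\big(k\,\partial_x\Theta+f(s)(kG\lambda_w(s)-u)\big),\label{sat}\\
\partial_x u&=0,\qquad u=-k\lambda(s)\,\partial_x p+kG\lambda_w(s).\label{press}
\end{align}

We work under the following assumptions.
\begin{itemize}
\item[(A1)] The mobilities are continuous and non-negative on $[0,1]$, with $\lambda>0$ and $\lambda_g(0)=0$. The function $\theta$ is continuous and strictly increasing on $[0,1]$.
\item[(A2)] For small $s>0$ the functions $\lambda_w,\lambda_g,p^{cap}$ are $C^1$, and
\[
-\lambda_w'(s)\asymp s^{\alpha-1},\qquad \lambda_g'(s)\asymp s^{\beta-1},\qquad (p^{cap})'(s)\asymp s^{\gamma-1},
\]
where $0<\alpha<\beta$ and $0<\gamma\le1<\beta+\gamma$. We put $\omega=(\beta-1)_+$.
\item[(A3)] The reference flux $u_*$ satisfies $k_2G\lambda_w(0)<u_*<k_1G\lambda_w(0)$.
\end{itemize}

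We introduce
\[
v_1(s)=k_1G\lambda_w(s)-u_*,\qquad v_2(s)=u_*-k_2G\lambda_w(s),\qquad r(x,s)=\frac{u_*}{k(x)\lambda(s)}+Gf(s).
\]
By (A1)--(A3) there are $\hat s\in(0,1)$ and $v_0>0$ such that on $(0,\hat s]$
\begin{equation}\label{asym}
v_1,v_2\ge2v_0,\qquad f'\asymp (fv_1)'\asymp s^{\beta-1},\qquad \theta'\asymp s^{\beta+\gamma-1},\qquad \partial_s r\asymp s^{\alpha-1}.
\end{equation}
The last relation uses $\alpha<\beta$. It says that a small amount of gas increases the resistance of the column.

We now choose the data. For $0<s_D\le\hat s/2$ let
\begin{equation}\label{defX}
X(s)=\int_0^s\frac{k_2\theta'}{fv_2}\,dy,\qquad \ell=X(s_D).
\end{equation}
Then $X'\asymp s^{\gamma-1}$. We define $s_*=0$ in $\Omega_1$ and $s_*=X^{-1}$ in $\overline\Omega_2$. The pair $(s_*,u_*)$ is a steady solution of \eqref{sat}--\eqref{press} in which the gas is at rest. Its pressure drop $p(-1)-p(\ell)$ equals $D_*=\int_\Omega(r(x,s_*)-G)\,dx$. For $\delta\in[-1,1]$ we prescribe
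\begin{equation}\label{data}
s(\cdot,0)=s_*,\qquad s(-1,t)=0,\quad s(\ell,t)=s_D,\qquad p(-1,t)=D_*-\delta,\quad p(\ell,t)=0 .
\end{equation}
Thus $\delta$ is the amount by which the water pressure at the top is lowered. The last assumption is
\begin{itemize}
\item[(A4)] The value $s_D$ is so small that $\ell\le\ell_0$. The number $\ell_0>0$ depends only on $T$ and on the quantities in (A1)--(A3). It is specified in the proof of Proposition \ref{prop:stable}.
\end{itemize}

By \eqref{press} the total flux depends on time only. We call $\eta(t)=u_*-u(t)$ the {\it flux deficit}. Integrating \eqref{press} over $\Omega$ gives $\eta=\cN_\delta(s)$, where
\begin{equation}\label{defN}
\cN_\delta(s)=\frac1{R(s)}\Big(\delta+\int_\Omega\big(r(x,s)-r(x,s_*)\big)\,dx\Big),\qquad R(s)=\int_\Omega\frac{dx}{k\lambda(s)} .
\end{equation}
There are constants $R_0,R_1$, independent of $s_D$, with $0<R_0\le R(s)\le R_1$. The functional $\cN_\delta$ is bounded and $L^1$-continuous on the set of functions with values in $[0,1]$. Finally, the upward gas flux belonging to a saturation $\sigma$ and a deficit $\eta$ is
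\begin{equation}\label{defF}
F_\eta[\sigma]=k\,\partial_x\theta(\sigma)+J(x,\sigma,\eta),\qquad
J(x,\sigma,\eta)=\begin{cases} f(\sigma)(\eta+v_1(\sigma)),&x\in\Omega_1,\\ f(\sigma)(\eta-v_2(\sigma)),&x\in\Omega_2.\end{cases}
\end{equation}

\medskip
\noindent{\bf Problem $P_\delta$: Continuous variational formulation.} Find $s:\Omega\times(0,T)\to[0,1]$ with $\theta(s)-\theta(s_*)\in L^2(0,T;H_0^1(\Omega))$, $\partial_ts\in L^2(0,T;H^{-1}(\Omega))$ and $s(0)=s_*$, such that
\begin{equation}\label{weak}
\la\partial_ts,\varphi\ra+\la F_{\eta(t)}[s],\partial_x\varphi\ra=0,\qquad \eta(t)=\cN_\delta(s(t)),
\end{equation}
for a.e.\ $t$ and all $\varphi\in H_0^1(\Omega)$.

\medskip
This is the usual weak formulation of \eqref{sat}, \eqref{press}, \eqref{data}. The pressure is recovered from \eqref{press} and is Lipschitz continuous in $x$. The backward Euler scheme with time step $\tau>0$ starts from $s^0=s_*$ and reads

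\medskip
\noindent{\bf Problem $P_\delta^j$: Semi-discrete variational formulation.} Given $s^{j-1}$, find $s^j:\Omega\to[0,1]$ with $\theta(s^j)-\theta(s_*)\in H_0^1(\Omega)$, such that for all $\varphi\in H_0^1(\Omega)$
\begin{equation}\label{euler}
\la s^j-s^{j-1},\varphi\ra+\tau\la F_{\eta^j}[s^j],\partial_x\varphi\ra=0,\qquad \eta^j=\cN_\delta(s^j).
\end{equation}

\begin{remark}\label{rem:cont}
Every solution of Problem $P_\delta$ belongs to $C([0,T];L^1(\Omega))$, and hence $\eta$ is continuous. Indeed, $s$ is weakly continuous in $L^2(\Omega)$. Let $\Psi'=\theta$. By the chain rule for convex functionals in $H^{-1}(\Omega)$ (\cite[Lemme 3.3]{Brezis}, see also \cite{AL}), the function $t\mapsto\int_\Omega(\Psi(s)-\theta(s_*)s)\,dx$ is absolutely continuous. Since $\Psi$ is strictly convex, the weak continuity is then strong.
\end{remark}

We will also use an elementary fact. If $g$ is continuous on $[0,\hat s]$ and $g'\asymp s^{b-1}$ with $b>0$, then
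\begin{equation}\label{power}
g(s)-g(y)\asymp s^{b-1}(s-y)\qquad\text{for }0\le y<s\le\hat s .
\end{equation}
If only $|g'|\le Cs^{b-1}$ is known, the upper bound holds for $|g(s)-g(y)|$.

\section{Analysis of the continuous problem: existence, stability and non-uniqueness}\label{sec:analysis}

We first recall the existence of solutions and prove a comparison principle. Subsection \ref{sec:stab} identifies the cases in which the steady state is stable. Subsection \ref{sec:growth} treats the remaining case and ends with the main result. Assumptions (A1)--(A4) hold throughout.

\subsection{Existence and comparison}

The following result is standard. We give the argument since it is also needed for a modified functional.

\begin{proposition}\label{prop:exist}
(i) Let $0\le s^{j-1}\le s_D$. Then Problem $P_\delta^j$ has a solution with $0\le s^j\le s_D$. The same holds if $\cN_\delta$ is replaced by any bounded, $L^1$-continuous functional.

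(ii) Problem $P_\delta$ has a solution $s_\delta$. These solutions can be chosen so that, along a sequence $\delta\downarrow0$, they converge in $L^1(\Omega\times(0,T))$ to a solution of Problem $P_0$.
\end{proposition}

\beginproof. (i) Let $\cN$ be the functional, and let $S$ be the inverse of $\theta|_{[0,s_D]}$, extended to $\R$ by constants. Given $\tilde s\in L^2(\Omega)$ with $0\le\tilde s\le s_D$, the strictly monotone problem
\[
\la S(\Theta)-s^{j-1},\varphi\ra+\tau\la k\,\partial_x\Theta+J(\cdot,\tilde s,\cN(\tilde s)),\partial_x\varphi\ra=0\qquad\text{for all }\varphi\in H_0^1(\Omega)
\]
has a unique solution $\Theta\in\theta(s_*)+H_0^1(\Omega)$. The map $\tilde s\mapsto S(\Theta)$ is continuous and compact, so it has a fixed point by Schauder's theorem. At the fixed point we test with $\varphi=\min\{\Theta,0\}$. Since $f(0)=0$, this gives $\Theta\ge0$. For $\varphi=(\Theta-\theta(s_D))_+$ the convective term equals $\tau(k_1-k_2)Gf(s_D)\lambda_w(s_D)\varphi(0)\ge0$, which gives $\Theta\le\theta(s_D)$. Hence $s^j=S(\Theta)$ is a solution.

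(ii) We test \eqref{euler} with $\theta(s^j)-\theta(s_*)$ and sum over $j$. As $J$ is bounded, the piecewise constant interpolants of $\Theta$ and of the flux are bounded in $L^2(0,T;H^1(\Omega))$ and $L^2(\Omega\times(0,T))$, uniformly in $\tau$ and $\delta$. The function $\theta$ is Lipschitz continuous on $[0,s_D]$, so the equation gives, as in \cite{AL},
\[
\int_0^{T-h}\|\Theta(t+h)-\Theta(t)\|_{L^2}^2\,dt\le C\int_0^{T-h}\la s(t+h)-s(t),\Theta(t+h)-\Theta(t)\ra\,dt\le Ch .
\]
Thus $\Theta$ and $s=S(\Theta)$ converge a.e.\ along a sequence $\tau\to0$, and we can pass to the limit in \eqref{euler}. The limits $s_\delta$ inherit the bounds, so the same argument applies as $\delta\downarrow0$.
\finishedproof

Let $s$ solve Problem $P_\delta$, with deficit $\eta$. A {\it barrier} on $[t_0,t_1]$ is a continuous function $\sigma:\overline\Omega\times[t_0,t_1]\to[0,s_D]$ such that $\theta(\sigma)$ is Lipschitz continuous and $\partial_t\sigma$ is integrable. It is a {\it subsolution} if $\partial_t\sigma\le\partial_xF_{\eta(t)}[\sigma]$ in the sense of distributions, and a {\it supersolution} if the opposite inequality holds. Note that
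\begin{equation}\label{mono}
F_\eta[\sigma]-F_E[\sigma]=(\eta-E)f(\sigma).
\end{equation}
If $\sigma$ is non-decreasing in $x$, it is therefore enough to check the inequality with a constant $E$ in place of $\eta(t)$, provided that $\eta\ge E$ for a subsolution and $\eta\le E$ for a supersolution.

\begin{lemma}\label{lem:comp}
(i) Let $\sigma$ be a subsolution with $\sigma\le s$ at $t=t_0$ and on $\partial\Omega$. If $\sigma^{\beta-\gamma}$ is integrable over $\{\sigma>0\}$, then $\sigma\le s$ on $[t_0,t_1]$.

(ii) Let $\sigma$ be a supersolution with $\sigma\ge s$ at $t=t_0$ and on $\partial\Omega$. If $\min\sigma>0$ or $\beta\ge\gamma$, then $\sigma\ge s$ on $[t_0,t_1]$.
\end{lemma}

\beginproof. (i) Put $b=\theta(\sigma)$, $z=b-\theta(s)$, $H(z)=\min\{1,z_+/\epsilon\}$ and $\varphi=H(z)\in L^2(t_0,t_1;H_0^1(\Omega))$. We take $0<\epsilon<\theta(\hat s)-\theta(s_D)$, so that $s\le\hat s$ wherever $|z|<\epsilon$. The function
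\[
B(s,b)=\int_s^1H(b-\theta(y))\,dy
\]
is $C^1$ and convex in $s$, with $\partial_sB=-H(b-\theta(s))$. Therefore
\[
B(s(t),b(t))-B(s(t-h),b(t-h))\le-\varphi(t)\big(s(t)-s(t-h)\big)+\int_{t-h}^t\partial_bB(s(t-h),b(t'))\,\partial_tb(t')\,dt' .
\]
We divide by $h$, integrate over $\Omega\times(t_0+h,t_2)$ with $t_2\le t_1$, and let $h\to0$. By Remark \ref{rem:cont}, equation \eqref{weak} and the subsolution property,
\begin{equation}\label{kato}
\int_\Omega B(s,b)(t_2)\,dx\le\iint\big(F_\eta[\sigma]-F_\eta[s]\big)\,\partial_x\varphi+\iint_{\{\sigma>0\}}\partial_t\sigma\,\big(\theta'(\sigma)\,\partial_bB-\varphi\big).
\end{equation}
Here we used that $B=0$ at $t_0$, and that $\partial_t\sigma=\partial_tb=0$ a.e.\ on $\{\sigma=0\}$.

Consider the second integral. The quantity $\epsilon\,\partial_bB$ is the length of the set $\{y>s:0<b-\theta(y)<\epsilon\}$. By \eqref{power} and $\beta+\gamma>1$ we have $\theta'(\sigma)|y-\sigma|\le C|\theta(y)-b|$ for $y\in[0,\hat s]$. Hence $\theta'(\sigma)\partial_bB$ is bounded uniformly in $\epsilon$. Both $\theta'(\sigma)\partial_bB$ and $\varphi$ vanish where $s\ge\sigma$, and both tend to $1$ where $s<\sigma$. Thus this integral tends to zero with $\epsilon$.

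By Young's inequality, the first integral is at most
\[
\frac1{4k_2\epsilon}\iint_{\{0<z<\epsilon\}}|J(x,\sigma,\eta)-J(x,s,\eta)|^2 .
\]
Let $M=\max\{s,\sigma\}$. The difference of the values of $J$ is bounded by $CM^\beta$. Since $|\partial_sJ|\le Cs^{\beta-1}$, by \eqref{power} it is also bounded by $CM^{-\gamma}|z|$. The last expression is therefore at most
\begin{equation}\label{rest}
C\iint_{\{0<z<\epsilon\}}M^{\beta-\gamma}.
\end{equation}
On this set $M=\sigma>0$, so \eqref{rest} tends to zero by dominated convergence. The left hand side of \eqref{kato} tends to $\int_\Omega(\sigma-s)_+(t_2)\,dx$, which proves (i).

(ii) We repeat the argument with $z=\theta(s)-b$ and $B=\int_0^sH(\theta(y)-b)\,dy$. Under either hypothesis the integrand in \eqref{rest} is bounded.
\finishedproof

\subsection{Stability estimates}\label{sec:stab}

In this subsection the constants do not depend on $s_D$ or $\delta$. We first construct stationary barriers. For $|E|\le v_0$ and $0\le s\le s_D$ let
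\[
X_E(s)=\ell-\int_s^{s_D}\frac{k_2\theta'}{f\,(v_2-E)}\,dy .
\]
In $\overline\Omega_2$ we define $s_E$ as the inverse of $X_E$, with $s_E(x)=0$ for $x\le X_E(0)$. In $\Omega_1$ we extend it by the constant $s_E(0)$. For $E=0$ this gives $s_*$. The difference
\[
X(s)-X_E(s)=E\int_s^{s_D}\frac{X'}{v_2-E}\,dy
\]
has the sign of $E$, and its modulus is at most $\ell|E|/v_0$. For $0<E\le v_0$ it follows that
\begin{equation}\label{sE1}
s_{-E}\le s_*\le s_E,\qquad s_{-E}(0)=0,\qquad 0<s_E(0)^\gamma\le C\ell E .
\end{equation}
Integrating over the levels, we also obtain
\begin{equation}\label{sE2}
\int_{\Omega_2}\big(s_E-s_{-E}+r(x,s_E)-r(x,s_{-E})\big)\,dx\le\int_0^{s_D}(1+\partial_sr)(X_{-E}-X_E)\,dy\le C\ell E .
\end{equation}

\begin{lemma}\label{lem:order}
Every solution of Problem $P_\delta$ satisfies $s\le s_D$ and has the following properties.

(i) Let $0\le E\le v_0$. If $\eta\le E$ on $[0,t_1]$, then $s\le s_E$ there. If $\eta\ge-E$ on $[0,t_1]$, then $s\ge s_{-E}$ there.

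(ii) If $\delta>0$, then $s\ge s_*$ and $\eta\ge\delta/R_1$ on $[0,T]$. If $\delta<0$, then $s\le s_*$ on $[0,T]$.
\end{lemma}

\beginproof. The flux $F_\eta[s_D]$ is constant in each layer and has a negative jump at $x=0$. Hence the constant $s_D$ is a supersolution, and $s\le s_D$.

(i) For $E>0$ the flux $F_E[s_E]$ is a positive constant in $\Omega_1$ and vanishes in $\Omega_2$. By \eqref{mono}, $s_E$ is a positive supersolution, so $s\le s_E$. The case $E=0$ follows by letting $E\downarrow0$. For $E\ge0$ we have $F_{-E}[s_{-E}]=0$, so $s_{-E}$ is a subsolution. Lemma \ref{lem:comp} applies, because
\[
\int_{\{s_{-E}>0\}}s_{-E}^{\beta-\gamma}\,dx\le C\int_0^{s_D}y^{\beta-\gamma}y^{\gamma-1}\,dy<\infty .
\]

(ii) Let $\delta>0$. Then $\eta(0)>0$. As long as $\eta\ge0$ we have $s_*\le s\le s_D$ by (i), and then $\eta\ge\delta/R_1$ by \eqref{asym} and \eqref{defN}. Since $\eta$ is continuous, it never reaches zero. The case $\delta<0$ is symmetric.
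\finishedproof

\begin{proposition}\label{prop:stable}
Let $|\delta|\le\delta_0:=\min\{1,R_0v_0/4\}$, and assume that $\delta<0$ or $\alpha+\omega\ge\gamma$. Then every solution of Problem $P_\delta$ satisfies
\begin{equation}\label{lip}
|u(t)-u_*|+\|s(t)-s_*\|_{L^1(\Omega)}\le C|\delta|\qquad\text{for all }t\in[0,T].
\end{equation}
\end{proposition}

\beginproof. Let $t_1$ be such that $E:=\max_{[0,t_1]}|\eta|\le v_0$. By Lemma \ref{lem:order} we have $s_{-E}\le s\le s_E$ on $[0,t_1]$. We claim that on this interval
\begin{equation}\label{claim}
\int_\Omega|r(x,s)-r(x,s_*)|\,dx\le C_*\ell E .
\end{equation}
We may assume $E>0$. In view of \eqref{sE2} and \eqref{asym}, it suffices to show $\int_{\Omega_1}s^\alpha\,dx\le C\ell E$. If $\delta<0$, then $s=0$ in $\Omega_1$ by Lemma \ref{lem:order}. Otherwise $\alpha+\omega\ge\gamma$, and we put $A=s_E(0)$. If $\beta\le1$, then $s^\alpha\le A^\alpha\le A^\gamma$ in $\Omega_1$, and \eqref{sE1} gives the bound.

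Let now $\beta>1$. We choose $\nu=CA^{\beta-1}$ such that $(f(v_1+E))'\le\nu$ on $(0,A]$. Let $\Sigma$ increase from $\Sigma(-L)=0$ to $\Sigma(0)=A$ according to $k_1\theta(\Sigma)'=\nu\Sigma$, and extend it to $\R$ by constants. Here
\[
L=\int_0^A\frac{k_1\theta'(y)}{\nu y}\,dy\le CA^\gamma .
\]
Define $\sigma=\Sigma(x+2\nu t)$ in $\Omega_1$ and $\sigma=s_E$ in $\Omega_2$. Where $0<\sigma<A$ we have $F_E[\sigma]=\nu\sigma+f(\sigma)(v_1(\sigma)+E)$, so that $\partial_xF_E[\sigma]\le2\nu\,\partial_x\sigma=\partial_t\sigma$. Elsewhere the flux is piecewise constant, and its jumps, at $x=-2\nu t$ and $x=0$, are negative. By \eqref{mono}, $\sigma$ is a supersolution. Since $\beta>1\ge\gamma$, Lemma \ref{lem:comp} gives $s\le\sigma$, and hence
\[
\int_{\Omega_1}s^\alpha\,dx\le A^\alpha(2\nu T+L)\le C(1+T)A^\gamma\le C\ell E .
\]
This proves \eqref{claim}.

The constant $C_*$ does not depend on $s_D$, and we take $\ell_0=R_0/(2C_*)$ in (A4). Then \eqref{defN} gives $R_0E\le|\delta|+R_0E/2$, that is, $E\le2|\delta|/R_0\le v_0/2$. Since $\eta$ is continuous and $|\eta(0)|\le v_0/4$, this bound holds with $t_1=T$. The estimate for $s$ follows from \eqref{sE1}, \eqref{sE2} and $\gamma\le1$.
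\finishedproof

\subsection{Growth estimates and non-uniqueness}\label{sec:growth}

We now consider the case
\begin{equation}\label{ill}
\alpha+\omega<\gamma .
\end{equation}
From here on the constants may depend on $s_D$, but not on $\delta$ or on the small parameter $E>0$.

By (A2), condition \eqref{ill} implies $\alpha+\omega<\min\{\beta,\gamma\}$ and $\beta+\gamma-1-2\omega>0$. To see this, distinguish the cases $\beta\le1$ and $\beta>1$. We can therefore fix $\varrho$, $\mu>1$ and then $\varepsilon>0$ such that
\begin{equation}\label{expo}
\alpha+\omega<\varrho<\min\{\beta,\gamma\},\qquad \mu\omega<\gamma,\qquad (1+\mu\varepsilon)\frac{\alpha+\omega}{\varrho}+\varepsilon<1 .
\end{equation}
To a deficit $E$ we associate a distance, an amplitude and two speeds,
\begin{equation}\label{param}
d=E^{1+\mu\varepsilon},\qquad A=d^{1/\varrho},\qquad \nu_1=c_1A^\omega,\qquad \nu_2=E^{1+\varepsilon}.
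\end{equation}
Using \eqref{asym}, we choose $c_1\in(0,1]$ such that $(fv_1)'\ge4\nu_1$ on $[A/2,A]$. The last inequality in \eqref{expo} means that
\begin{equation}\label{gain}
A^{\alpha+\omega}E^\varepsilon/E\to\infty\qquad\text{as }E\to0 .
\end{equation}

We construct one travelling wave for each layer by prescribing its flux as a function of the saturation. Fix $C_1$ such that $f(s)(v_1(s)+v_0)\le(C_1-2)s^\beta$ on $[0,\hat s]$, and put $\psi(s)=\nu_1\min\{s+A,\,3(A-s)\}$. Define
\begin{align*}
\Phi_1(s)&=\psi(s)+f(s)(v_1(s)+E), & Y_1(s)&=\int_0^s\frac{k_1\theta'}{\psi}\,dy, & 0&\le s<A,\\
\Phi_2(s)&=C_1A^\beta+\nu_2s, & Y_2(s)&=\int_0^s\frac{k_2\theta'}{\Phi_2+f\,(v_2-E)}\,dy, & 0&\le s\le s_D .
\end{align*}
The function $Y_1$ maps $[0,A)$ onto $[0,\infty)$. Let $\Sigma_i$ be the inverse of $Y_i$, extended by zero to negative arguments. If $\sigma$ is a translate of $\Sigma_i$, then \eqref{defF} gives
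\begin{equation}\label{flux}
F_E[\sigma]=\Phi_i(\sigma)\qquad\text{in }\Omega_i\cap\{\sigma>0\}.
\end{equation}

\begin{lemma}\label{lem:waves}
For sufficiently small $E$ the following holds.

(i) $\Phi_i'\ge\nu_i$ for $i=1,2$, and $0<\Phi_1\le C_1A^\beta\le\Phi_2$.

(ii) $Y_1(A/2)\le CA^{\beta+\gamma-1}/\nu_1$, $\;Y_2'\le2X'$ and $Y_2(A)\le Cd$.

(iii) There is $\xi_0\in[0,Cd]$ such that $X\le Y_2+\xi_0$ on $[0,s_D]$.

(iv) $\ell+Y_2(A)\le Y_2(s_D)$.
\end{lemma}

\beginproof. (i) We have $\psi'=\nu_1$ on $(0,A/2)$ and $\psi'=-3\nu_1$ on $(A/2,A)$. Thus $\Phi_1'\ge\nu_1$ by \eqref{asym} and the choice of $c_1$. Moreover, $\psi\le\frac32A^{1+\omega}\le\frac32A^\beta$. The assertions about $\Phi_2$ are clear.

(ii) The first estimate follows from $\psi\ge\nu_1A$ on $(0,A/2)$, and the second from $v_2-E\ge v_2/2$. Hence $Y_2(A)\le CA^\gamma\le CA^\varrho=Cd$.

(iii) We have
\[
(X-Y_2)'=X'Q,\qquad Q=\frac{\Phi_2-Ef}{\Phi_2+f\,(v_2-E)} .
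\]
We use the inequalities $y/(1+y)\le y^{\varrho/\beta}$ and $(y-1)_+\le y^\mu$ for $y\ge0$. Together with $f\asymp s^\beta$ and $s/f\le Cs^{-\omega}$ they give
\[
Q_+\le\frac{C_1A^\beta}{C_1A^\beta+v_0f}+\frac E{v_0}\Big(\frac{\nu_2s}{Ef}-1\Big)_+\le C\Big(\frac As\Big)^{\varrho}+CE\big(E^\varepsilon s^{-\omega}\big)^\mu=Cd\,\big(s^{-\varrho}+s^{-\mu\omega}\big).
\]
Since $X'\asymp s^{\gamma-1}$, $\varrho<\gamma$ and $\mu\omega<\gamma$, the number $\xi_0=\int_0^{s_D}X'Q_+\,dy$ is at most $Cd$.

(iv) We have $\Phi_2\le C_1d+\nu_2=o(E)$. Hence $Q\le-cE$ on $[s_D/2,s_D]$ for small $E$. It follows that $\ell-Y_2(s_D)\le\xi_0-cE$. As $\xi_0+Y_2(A)\le Cd=o(E)$, this proves (iv).
\finishedproof

The next proposition is the central estimate.

\begin{proposition}\label{prop:double}
Assume \eqref{ill}. There are $E_0,\kappa>0$, independent of $\delta$, with the following property. Let $\delta>0$ and $0<E\le E_0$, and let $s$ be any solution of Problem $P_\delta$. If $\eta\ge E$ on $[t_0,T]$, then $\eta\ge2E$ on $[t_0+E^\kappa,T]$.
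\end{proposition}

\beginproof. We join the two waves by setting
\[
\sigma(x,t)=\Sigma_i(x+\zeta_i(t))\qquad\text{for }x\in\Omega_i,\quad i=1,2 .
\]
For $0\le t\le\xi_0/\nu_2$ let $\zeta_1=0$ and $\zeta_2=\nu_2t-\xi_0$. During this time the lower wave moves up to the interface. For larger $t$ let $\zeta_i=Y_i(\chi(t))$, where $\chi(t)\in[0,A)$ is determined by
\[
t=\frac{Y_1(\chi)}{\nu_1}+\frac{\xi_0+Y_2(\chi)}{\nu_2}.
\]
Then both waves take the value $\chi(t)$ at $x=0$. At all times $\sigma$ is continuous and non-decreasing in $x$. The functions $\zeta_i$ are non-decreasing and satisfy $\zeta_1/\nu_1+(\xi_0+\zeta_2)/\nu_2=t$. They are therefore Lipschitz continuous, with $0\le\zeta_i'\le\nu_i$.

We stop at the time $t_E$ at which $\zeta_1=Y_1(A/2)+\nu_1E^\varepsilon$. By Lemma \ref{lem:waves} (ii) and (iii),
\[
t_E\le C\big(A^{\beta+\gamma-1-2\omega}+E^\varepsilon+E^{(\mu-1)\varepsilon}\big)\le E^\kappa
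\]
for some $\kappa>0$ and all small $E$.

Next we check the hypotheses of Lemma \ref{lem:comp} on $[0,t_E]$. Since $\zeta_2\le Y_2(A)$, Lemma \ref{lem:waves} (iv) shows that $\sigma$ is well defined and $\sigma\le s_D$. By (iii) we have $\sigma(\cdot,0)\le s_*$. Further, $\zeta_1\le\nu_1t_E<1$, so $\sigma(-1,t)=0$. The profiles $\Sigma_i$ are absolutely continuous and $\theta(\Sigma_i)$ is Lipschitz continuous, so $\sigma$ is a barrier. As $\chi(t_E)<A$, the derivative $\partial_x\theta(\sigma)$ has a positive lower bound on $\{\sigma>0\}$, depending on $E$. Thus the integral of $\sigma^{\beta-\gamma}$ over this set is bounded by a multiple of $\int_0^{s_D}y^{\beta-\gamma}\theta'(y)\,dy<\infty$.

By \eqref{flux} and Lemma \ref{lem:waves} (i), in $\Omega_i\cap\{\sigma>0\}$ there holds
\[
\partial_xF_E[\sigma]=\Phi_i'(\sigma)\,\partial_x\sigma\ge\zeta_i'\,\partial_x\sigma=\partial_t\sigma .
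\]
The flux can jump only at the edge of the support and at $x=0$. Both jumps are non-negative, again by (i). Hence $\partial_t\sigma\le\partial_xF_E[\sigma]$ in the sense of distributions.

Now let $t\in[t_0+E^\kappa,T]$, and start the barrier at the time $t-t_E\ge t_0$. It is a subsolution by \eqref{mono}. Initially it lies below $s$, because $s\ge s_*$ by Lemma \ref{lem:order}. Lemma \ref{lem:comp} gives $s(x,t)\ge A/2$ for $-\nu_1E^\varepsilon<x<0$. Since $s_*\le s\le s_D$ in all of $\Omega$, it follows from \eqref{defN} and \eqref{asym} that
\[
\eta(t)\ge cA^\alpha\nu_1E^\varepsilon=c\,c_1A^{\alpha+\omega}E^\varepsilon .
\]
By \eqref{gain} this is at least $2E$ for small $E$.
\finishedproof

We can now state the main result.

\begin{theorem}\label{th:main}
Assume (A1)--(A4).

(a) If $\alpha+(\beta-1)_+<\gamma$, there are $c,N>0$, independent of $\delta$, such that:
\begin{itemize}
\item[(i)] for $-\delta_0\le\delta<0$, every solution of Problem $P_\delta$ satisfies \eqref{lip};
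\item[(ii)] for $0<\delta\le\delta_0$, every solution of Problem $P_\delta$ satisfies
\begin{equation}\label{escape}
u(t)\le u_*-c\,t^N\qquad\text{for all }t\in[0,T];
\end{equation}
\item[(iii)] Problem $P_0$ has a continuum of solutions. Besides $s\equiv s_*$, for every $t_0\in[0,T)$ there is a solution with $s=s_*$ on $[0,t_0]$ and $u(t)\le u_*-c\,(t-t_0)^N$ on $[t_0,T]$.
\end{itemize}

(b) If $\alpha+(\beta-1)_+\ge\gamma$, every solution of Problem $P_\delta$ with $|\delta|\le\delta_0$ satisfies \eqref{lip}. In particular, $s\equiv s_*$ is the only solution of Problem $P_0$.
\end{theorem}

\beginproof. Assertions (a)(i) and (b) are Proposition \ref{prop:stable}.

To prove (a)(ii), let $E_j=2^{-j}E_0$. By Lemma \ref{lem:order} we have $\eta\ge E_j$ on $[0,T]$ for all large $j$. Proposition \ref{prop:double} and a downward induction give, for every $j\ge0$,
\[
\eta(t)\ge E_j\qquad\text{whenever}\quad T\ge t\ge\sum_{i>j}E_i^\kappa=\frac{E_j^\kappa}{2^\kappa-1}.
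\]
This statement does not involve $\delta$. Choosing the smallest admissible $j$ we obtain $\eta(t)\ge\min\{E_0,c\,t^{1/\kappa}\}$, which implies \eqref{escape} with $N=1/\kappa$.

For (a)(iii), let $\tilde s$ be the limit of the solutions $s_\delta$, $\delta\downarrow0$, from Proposition \ref{prop:exist}. Along a subsequence, $\cN_\delta(s_\delta(t))\to\cN_0(\tilde s(t))$ for a.e.\ $t$. Hence $\tilde s$ satisfies \eqref{escape} for a.e.\ $t$, and by Remark \ref{rem:cont} for all $t$. The data do not depend on time. Therefore the function which equals $s_*$ for $t\le t_0$ and $\tilde s(t-t_0)$ for $t\ge t_0$ solves Problem $P_0$. Different values of $t_0$ give different solutions.
\finishedproof

\begin{remark}
Assertions (a)(i) and (a)(ii) concern all weak solutions. Whatever entropy condition or regularization is used to select one solution of each Problem $P_\delta$, its total flux at any time $t>0$ is discontinuous at $\delta=0$.
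\end{remark}

\begin{remark}
Extended as constants in the horizontal variables, the solutions in (a)(iii) solve the model in a two- or three-dimensional cylinder with impermeable lateral walls. Uniqueness therefore fails in these dimensions too. The total velocity is constant in space and continuous in time, so the boundedness assumption of \cite{Chen,RKNP} on the exact velocity is satisfied.
\end{remark}

\section{Discretization and linearization schemes}\label{sec:num}

For Lipschitz continuous coefficients, a sufficiently small time step makes the discrete problem uniquely solvable and the $L$-scheme contractive, and the scheme satisfies an a priori error estimate \cite{RKNP}. In this section we show what goes wrong under \eqref{ill}. We begin with the time discretization.

\begin{theorem}\label{th:euler}
Assume (A1)--(A4) and \eqref{ill}. For every $\tau>0$, Problem $P_0^1$ has at least two solutions: $s^1=s_*$, and a solution with $\eta^1>0$.
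\end{theorem}

The proof uses a stationary counterpart of the barrier in Proposition \ref{prop:double}. We keep the notation \eqref{param}.

\begin{lemma}\label{lem:stat}
Let $\tau>0$. For sufficiently small $E$ there is a continuous, non-decreasing function $\sigma:\overline\Omega\to[0,s_D]$ with $\sigma(-1)=0$, such that $\theta(\sigma)$ is piecewise $C^1$ and
\begin{equation}\label{statsub}
\sigma-s_*\le\tau\,\partial_xF_E[\sigma]\quad\text{in the sense of distributions},\qquad \int_{\Omega_1}\sigma^\alpha\,dx\ge cA^{\alpha+\omega}E^\varepsilon .
\end{equation}
\end{lemma}

\beginproof. Put $L=A^\omega E^\varepsilon$ and define $\sigma$ by
\[
\theta(\sigma)=\theta(A)(1+x/L)_+\quad\text{in }\Omega_1,\qquad \sigma=\Sigma_2(x+Y_2(A))\quad\text{in }\Omega_2 .
\]
This is possible by Lemma \ref{lem:waves} (iv), and $\sigma(0)=A$. Since $\sigma\ge cA$ on $(-L/2,0)$, the second inequality in \eqref{statsub} holds.

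On $(-L,0)$ we have $L+x=L\,\theta(\sigma)/\theta(A)\le CL(\sigma/A)^{\beta+\gamma}\le CE^\varepsilon\sigma^\omega$. There the diffusive flux is constant, so that
\[
\partial_xF_E[\sigma]\ge c\,\sigma^{\beta-1}\partial_x\sigma=c\,\sigma^{\beta-1}\frac{\theta(\sigma)}{(L+x)\theta'(\sigma)}\ge cE^{-\varepsilon}\sigma^{\beta-\omega}\ge\frac\sigma\tau
\]
for small $E$, because $\beta-\omega\le1$.

In $\Omega_2$ we have $X(s_*)=x=Y_2(\sigma)-Y_2(A)$. Lemma \ref{lem:waves} (ii) and (iii) give $X(\sigma)-X(s_*)\le Cd$, and then $\sigma-s_*\le Cd/X'(\sigma)$ by \eqref{power}. On the other hand,
\[
\partial_xF_E[\sigma]=\frac{\nu_2}{Y_2'(\sigma)}\ge\frac{\nu_2}{2X'(\sigma)} .
\]
Since $d=o(\nu_2)$, the first inequality in \eqref{statsub} holds in $\Omega_2$ as well.

It remains to check the jumps of the flux. The jump at $x=-L$ is positive. By \eqref{expo} we have $(\gamma-\omega)/\varrho>1-\omega/\varrho>\varepsilon$, so
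\[
k_1\theta(A)/L\le CA^\beta A^{\gamma-\omega}E^{-\varepsilon}=o(A^\beta).
\]
Hence $F_E[\sigma](0^-)\le C_1A^\beta\le F_E[\sigma](0^+)$ for small $E$.
\finishedproof

\noindent{\bf Proof of Theorem \ref{th:euler}}. Clearly $s_*$ is a solution. Fix a small $E>0$, and apply Proposition \ref{prop:exist} (i) to the functional $\max\{\cN_0,E\}$. We obtain $s$ with $0\le s\le s_D$ and
\[
s-s_*=\tau\,\partial_xF_\eta[s],\qquad \eta=\max\{\cN_0(s),E\}.
\]
In particular, $F_\eta[s]$ is continuous and $\theta(s)$ is piecewise $C^1$. It suffices to show that $\cN_0(s)\ge E$.

Let $\sigma$ be either $s_*$ or the function from Lemma \ref{lem:stat}. In both cases \eqref{mono} gives $\sigma-s_*\le\tau\,\partial_xF_\eta[\sigma]$. Suppose that $z=\theta(\sigma)-\theta(s)$ is positive on a maximal interval $(x_1,x_2)$. Then $z(x_1)=z(x_2)=0$. The function $W=F_\eta[\sigma]-F_\eta[s]$ satisfies $\partial_xW\ge(\sigma-s)/\tau>0$ on this interval. At the end points its convective part vanishes, so $W(x_1^+)=k\,\partial_xz(x_1^+)\ge0$ and $W(x_2^-)=k\,\partial_xz(x_2^-)\le0$. This is a contradiction. Thus $s$ lies above both functions, and by \eqref{statsub} and \eqref{gain} we have $\cN_0(s)\ge cA^{\alpha+\omega}E^\varepsilon\ge E$.
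\finishedproof

\begin{remark}
Every solution of Problem $P_0^1$ is a fixed point of any consistent iteration for that problem. By Theorem \ref{th:euler}, no such iteration is a global contraction, in any metric and for any time step. This applies to the $L$-scheme for every value of $L$.
\end{remark}

The second result concerns arbitrary numerical methods. Let $\mathcal U(\delta)$ be the set of total fluxes of all solutions of Problem $P_\delta$.

\begin{theorem}\label{th:noerror}
Assume (A1)--(A4) and \eqref{ill}. There is $c_0>0$ such that every map $\delta\mapsto u_h(\delta)\in L^2(0,T)$ which is continuous at $\delta=0$ satisfies
\[
\limsup_{\delta\to0}\ \inf_{u\in\mathcal U(\delta)}\|u_h(\delta)-u\|_{L^2(0,T)}\ge c_0 .
\]
\end{theorem}

\beginproof. Let $2c_0$ be the $L^2(0,T)$ norm of the function $ct^N$ in \eqref{escape}, and let $e=\|u_h(0)-u_*\|_{L^2(0,T)}$. By \eqref{lip} the infimum tends to $e$ as $\delta\uparrow0$. By \eqref{escape} its lower limit as $\delta\downarrow0$ is at least $2c_0-e$. One of these two numbers is at least $c_0$.
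\finishedproof

\begin{remark}
Here $u_h$ may be the output of a scheme with any fixed mesh and time step, and $c_0$ depends on neither. The continuity hypothesis holds for every finite-dimensional scheme whose equations are continuous and have a unique, locally bounded solution. For such schemes no error bound can tend to zero uniformly in $\delta$, even if the error is measured against the nearest weak solution. This does not contradict convergence along subsequences for fixed data.
\end{remark}

\section{Application to the standard constitutive laws}\label{sec:examples}

Let $n>1$, $m=1-1/n$ and $y(s)=1-(1-s)^{1/m}$. In terms of the gas saturation, the van Genuchten--Mualem laws \cite{vG,Mualem,Parker} are
\begin{equation}\label{vG}
\lambda_w=\frac{(1-s)^{1/2}(1-y^m)^2}{\mu_w},\qquad \lambda_g=\frac{s^{1/2}y^{2m}}{\mu_g},\qquad p^{cap}=p_r\big((1-s)^{-1/m}-1\big)^{1/n},
\end{equation}
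with viscosities $\mu_w,\mu_g>0$ and a reference pressure $p_r>0$.

\begin{theorem}\label{th:vG}
Consider the laws \eqref{vG} with arbitrary $\mu_w,\mu_g,p_r,G>0$ and $k_1>k_2>0$, and choose $u_*$ and $s_D$ according to (A3) and (A4). Then Problem $P_0$ has a unique solution if and only if $n\ge8/5$. For $1<n<8/5$ the conclusions of Theorems \ref{th:main} (a), \ref{th:euler} and \ref{th:noerror} hold.
\end{theorem}

\beginproof. The product $\lambda_w(p^{cap})'$ is bounded near $s=1$, and (A1) follows. Since $y(0)=0$ and $y'(0)=1/m$, (A2) holds with
\[
\alpha=m,\qquad \beta=\tfrac12+2m,\qquad \gamma=1-m .
\]
For $m\le1/4$ we have $\omega=0$, and \eqref{ill} holds. For $m>1/4$ condition \eqref{ill} reads $3m-\frac12<1-m$. This is $m<3/8$, or $n<8/5$.
\finishedproof

The range $n<8/5$ contains the mean values of $n$ for nine of the twelve soil texture classes in \cite{Carsel}, from clay ($n=1.09$) to loam ($n=1.56$). It also contains the value $n=1.49$, which is used for the host rock in simulations of gas migration from nuclear waste repositories \cite{BJS}.

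The factor $s^{1/2}$ in $\lambda_g$ is sometimes replaced by $s^{1/3}$. The same computation then gives the threshold $12/7$. For the Brooks--Corey laws one has $\alpha=\gamma=1$ and $\beta=3$, so Theorem \ref{th:main} (b) applies. It applies as well to every other law satisfying (A1) and (A2) with $\alpha=\gamma=1$. These are the exponents produced by introducing an air entry pressure, as proposed in \cite{VGC,IVB}.

\section{Conclusions}\label{sec:conclusions}

We have shown that uniqueness for two-phase flow with capillary pressure fails in the generality in which existence is known. It already fails in one space dimension, for bounded velocities and for the van Genuchten--Mualem laws with $n<8/5$. No selection principle restores continuous dependence, and a small time step does not restore unique solvability. A well-posedness theory or a uniform error analysis for layered media must therefore exclude these parameters, restrict the data, or modify the laws near full water saturation.

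The results have two limitations. The example uses a jump of the permeability and data for which the gas just reaches the interface, and we do not decide whether uniqueness can fail in a homogeneous medium. Also, the threshold $8/5$ is proved to be sharp for this column only. Uniqueness for arbitrary data with $n\ge8/5$ is not claimed.

\begin{thebibliography}{99}

\bibitem{AD} H. W. Alt and E. DiBenedetto, Nonsteady flow of water and oil through inhomogeneous porous media, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985), 335--392.

\bibitem{AL} H. W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, Math. Z. 183 (1983), 311--341.

\bibitem{Arbogast} T. Arbogast, The existence of weak solutions to single porosity and simple dual-porosity models of two-phase incompressible flow, Nonlinear Anal. 19 (1992), 1009--1031.

\bibitem{BJS} A. Bourgeat, M. Jurak and F. Sma\"i, Two-phase, partially miscible flow and transport modeling in porous media; application to gas migration in a nuclear waste repository, Comput. Geosci. 13 (2009), 29--42.

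\bibitem{Brezis} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.

\bibitem{CGP} C. Canc\`es, T. Gallou\"et and A. Porretta, Two-phase flows involving capillary barriers in heterogeneous porous media, Interfaces Free Bound. 11 (2009), 239--258.

\bibitem{Carrillo} J. Carrillo, Entropy solutions for nonlinear degenerate problems, Arch. Ration. Mech. Anal. 147 (1999), 269--361.

\bibitem{Carsel} R. F. Carsel and R. S. Parrish, Developing joint probability distributions of soil water retention characteristics, Water Resour. Res. 24 (1988), 755--769.

\bibitem{CJ} G. Chavent and J. Jaffr\'e, Mathematical Models and Finite Elements for Reservoir Simulation, North-Holland, 1986.

\bibitem{CKLSZ} H. Chen, J. Kou, H. Leng, S. Sun and H. Zhao, The existence, uniqueness, and regularity of weak solutions for a thermodynamically consistent two-phase flow model in porous media, arXiv:2602.04175 (2026).

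\bibitem{Chen} Z. Chen, Degenerate two-phase incompressible flow I. Existence, uniqueness and regularity of a weak solution, J. Differential Equations 171 (2001), 203--232.

\bibitem{CE} Z. Chen and R. E. Ewing, Degenerate two-phase incompressible flow III. Sharp error estimates, Numer. Math. 90 (2001), 215--240.

\bibitem{EHM} R. Eymard, R. Herbin and A. Michel, Mathematical study of a petroleum-engineering scheme, M2AN Math. Model. Numer. Anal. 37 (2003), 937--972.

\bibitem{FW} H. Fujita and S. Watanabe, On the uniqueness and non-uniqueness of solutions of initial value problems for some quasi-linear parabolic equations, Comm. Pure Appl. Math. 21 (1968), 631--652.

\bibitem{GK} B. H. Gilding and R. Kersner, Travelling Waves in Nonlinear Diffusion-Convection Reaction, Birkh\"auser, 2004.

\bibitem{GRC} V. Girault, B. Rivi\`ere and L. Cappanera, Convergence of a finite element method for degenerate two-phase flow in porous media, arXiv:2001.08859 (2020).

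\bibitem{IVB} O. Ippisch, H.-J. Vogel and P. Bastian, Validity limits for the van Genuchten--Mualem model and implications for parameter estimation and numerical simulation, Adv. Water Resour. 29 (2006), 1780--1789.

\bibitem{JMP} A. Javed, K. Mitra and I. S. Pop, Robust, fast, and adaptive splitting schemes for nonlinear doubly-degenerate diffusion equations, arXiv:2508.07420 (2025).

\bibitem{KL} D. Kr\"oner and S. Luckhaus, Flow of oil and water in a porous medium, J. Differential Equations 55 (1984), 276--288.

\bibitem{Mualem} Y. Mualem, A new model for predicting the hydraulic conductivity of unsaturated porous media, Water Resour. Res. 12 (1976), 513--522.

\bibitem{Otto} F. Otto, $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations, J. Differential Equations 131 (1996), 20--38.

\bibitem{Parker} J. C. Parker, R. J. Lenhard and T. Kuppusamy, A parametric model for constitutive properties governing multiphase flow in porous media, Water Resour. Res. 23 (1987), 618--624.

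\bibitem{RKNP} F. A. Radu, K. Kumar, J. M. Nordbotten and I. S. Pop, A convergent mass conservative numerical scheme based on mixed finite elements for two-phase flow in porous media, arXiv:1512.08387 (2015).

\bibitem{RKNP2} F. A. Radu, K. Kumar, J. M. Nordbotten and I. S. Pop, A robust, mass conservative scheme for two-phase flow in porous media including H\"older continuous nonlinearities, IMA J. Numer. Anal. 38 (2018), 884--920.

\bibitem{vG} M. Th. van Genuchten, A closed-form equation for predicting the hydraulic conductivity of unsaturated soils, Soil Sci. Soc. Am. J. 44 (1980), 892--898.

\bibitem{VGC} T. Vogel, M. Th. van Genuchten and M. Cislerova, Effect of the shape of the soil hydraulic functions near saturation on variably-saturated flow predictions, Adv. Water Resour. 24 (2001), 133--144.

\end{thebibliography}

\end{document}
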